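\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\TC}{\textsc{MinTimelineCover}}
\newcommand{\VCAM}{\textsc{Vertex Cover Above Matching}}
\newcommand{\spn}{\mathit{sp}}

\title{A Simple FPT Algorithm for Temporal Graph Untangling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\TC{} is a version of \VC{} for temporal graphs. Each vertex receives one
interval of activity, each temporal edge needs an active endpoint, and the
total span of the intervals must be at most $k$. Dondi and Lafond proved that
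the problem can be solved in time $O^*(2^{5k\log k})$, using iterative
compression and a reduction to \textsc{Digraph Pair Cut}. We give a short
proof of their theorem, with the better bound $O^*(4^k)$. Describing an
interval by the prefixes and suffixes of the time domain that it avoids turns
the problem into an independent set problem on a static graph with a perfect
matching, which a standard branching procedure solves. The only results used
without proof are K\H{o}nig's theorem and the polynomial-time solvability of
bipartite matching.
\end{abstract}

\section{Introduction}

A temporal graph records which pairs from a fixed set of entities interact at
each step of a discrete time domain~\cite{KKK}. Many classical graph problems
have been studied in this model, and \VC{} has several temporal
versions~\cite{AMSZ,RTG}. The one considered here belongs to the
\textsc{Network Untangling} family of Rozenshtein, Tatti and
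Gionis~\cite{RTG}, whose purpose is to summarize a log of interactions by
periods of activity. In \TC{}, every entity is active during a single
interval $[l,r]$, at a cost $r-l$ called its \emph{span}. Every interaction
must have an active participant, and the sum of the spans must not exceed a
budget $k$. Since an entity can be active at one timestamp for free, the usual
branching on the endpoints of an edge need not reduce the budget.

The problem is NP-hard~\cite{RTG}, also with two timestamps~\cite{FKZ} and
with at most one temporal edge per timestamp~\cite{Dondi}. Other
parameterizations and variants are studied in~\cite{FKZ,HKMS}, and
\cite{DMP} gives a recent account of approximation algorithms and heuristics.
For the parameter $k$, Froese, Kunz and Zschoche~\cite{FKZ} obtained an FPT
algorithm for two timestamps by a reduction to \textsc{Almost 2-SAT}. Dondi
and Lafond~\cite{DL} then settled the general case, in time
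$O^*(2^{5k\log k})$. Their algorithm inserts the entities one at a time by
iterative compression. At each insertion it enumerates $2^{O(k\log k)}$ ways
of rearranging the intervals of positive span, and it tries to complete each
of them through a gadget reduction to \textsc{Digraph Pair Cut}, which is
solved by an algorithm of Kratsch and Wahlstr\"om~\cite{KW}. The journal
version~\cite{DLj} relies on the same two techniques, and we know of no other
proof.

\medskip\noindent\textbf{Our contributions.}
We give a simpler proof of the theorem of Dondi and Lafond, which yields a
deterministic algorithm with running time $O^*(4^k)$ for any number of
timestamps (Theorem~\ref{thm:main}). It uses no compression step, no
enumeration of partial solutions and no gadgets. It does not call any other
FPT algorithm: its only subroutine is bipartite matching.

The running time answers the first question in the conclusion of~\cite{DL},
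which asks for a single-exponential algorithm. Combined with known results,
our reduction also gives time $O^*(2.3146^k)$ and a randomized polynomial
kernel (Corollary~\ref{cor:more}). The kernel answers the second question.

\medskip\noindent\textbf{Overview of the algorithm.}
The reduction of~\cite{FKZ} has one variable for each statement ``$v$ is
active at time $t$''. As pointed out in~\cite{DL}, it is unclear how to
express the span with clauses of size two once there are three or more
timestamps. We use the statements ``$v$ is inactive up to time $t$'' and
``$v$ is inactive after time $t$'' instead. With $T$ timestamps, an interval
$[l,r]$ makes exactly $T-1-(r-l)$ of these statements true, so minimizing the
span means maximizing the number of true statements. Moreover, a set of
statements is inconsistent only if two of them conflict. We are therefore
looking for a large independent set in a conflict graph. This graph has a
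perfect matching, and the required size is $k$ below the size of the matching.

This reduction is the new step of the proof. For $T=2$ it is a graph version
of the formula in~\cite{FKZ}, and the idea of encoding an integer by threshold
statements is classical (see e.g.~\cite{HMNT}). The problem we obtain is the
complementary form of \VCAM{}, which is known to be solvable by branching
guided by a linear relaxation~\cite{CPPW,LNRRS,IWY}; see
also~\cite[Chapter~3]{book}. That method rests on a theorem of Nemhauser and
Trotter~\cite{NT}. Neither the method nor that theorem is ours, but we prove
both in the form we need, so that the whole argument can be checked here.

\section{Preliminaries}

We write $[T]=\{1,\dots,T\}$ and follow the notation of~\cite{DL}.

\begin{definition}
A \emph{temporal graph} $G=(V_B,E,\mathcal T)$ has a set $V_B$ of $n$
\emph{base vertices} and a time domain $\mathcal T=[T]$. Each $v\in V_B$ has
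one copy per timestamp, and we put $\tau(v)=\{v_1,\dots,v_T\}$ and
$V(G)=\bigcup_{v\in V_B}\tau(v)$. The elements of $E$, called \emph{temporal
edges}, are pairs $u_tv_t$ with $u\ne v$ and $t\in[T]$.
\end{definition}

\begin{definition}
A \emph{timeline} is a set $X\subseteq V(G)$ that meets each $\tau(v)$ in a
non-empty interval $\{v_t: l_v\le t\le r_v\}$. Its \emph{span} is
$\spn(X)=\sum_{v\in V_B}(r_v-l_v)$. A \emph{temporal cover} is a timeline
that contains an endpoint of every temporal edge.
\end{definition}

\begin{problem}[\TC{}]\mbox{}\\
\textbf{Input:} A temporal graph $G$ and an integer $k\ge0$.\\
\textbf{Question:} Has $G$ a temporal cover $X$ with $\spn(X)\le k$?
\end{problem}

As in~\cite{DL}, the notation $O^*$ hides factors polynomial in $n$ and $T$.

Static graphs are undirected and have no loops. For a static graph $H$, we
denote by $\alpha(H)$ the maximum size of an independent set, and by $N[x]$
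the set consisting of a vertex $x$ and its neighbors. We use two classical
facts. In a bipartite graph, the maximum size of an independent set is the
number of vertices minus the maximum size of a matching (K\H{o}nig's theorem).
A maximum matching of a bipartite graph can be found in polynomial
time~\cite{HK}.

\section{An FPT Algorithm}

The algorithm first transforms $G$ into a static graph $H$, and then searches
for a large independent set of $H$ by branching.

\subsection*{Reducing to \IS{}}

For $v\in V_B$ and $1\le t\le T-1$, cut $\tau(v)$ into the prefix and the
suffix
\[
P_{v,t}=\{v_1,\dots,v_t\},\qquad S_{v,t}=\{v_{t+1},\dots,v_T\}.
\]
We call these sets \emph{tails}. There are $2m$ of them, where $m=n(T-1)$. The
vertices of $H$ are the tails, and two tails are adjacent if their union
contains
\begin{enumerate}
\item[(a)] all of $\tau(v)$, for some $v\in V_B$; or
\item[(b)] both endpoints of some temporal edge.
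\end{enumerate}
The graph $H$ can be built in polynomial time. By (a), the $m$ pairs
$\{P_{v,t},S_{v,t}\}$ form a perfect matching of $H$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.6]
\fill[gray!35,rounded corners] (2.6,-0.55) rectangle (4.4,0.55);
\foreach \t in {1,...,6} {\node at (\t,0) {$v_{\t}$};}
\draw[|-|] (0.7,-1.2)--(1.3,-1.2); \node[left]  at (0.7,-1.2) {$P_{v,1}$};
\draw[|-|] (0.7,-2.1)--(2.3,-2.1); \node[left]  at (0.7,-2.1) {$P_{v,2}$};
\draw[|-|] (5.7,-1.2)--(6.3,-1.2); \node[right] at (6.3,-1.2) {$S_{v,5}$};
\draw[|-|] (4.7,-2.1)--(6.3,-2.1); \node[right] at (6.3,-2.1) {$S_{v,4}$};
\end{tikzpicture}
\caption{With $T=6$, the grey interval has span $1$ and avoids $T-1-1=4$
tails of $v$.}
\label{fig:tails}
\end{figure}

\begin{lemma}\label{lem:reduction}
$G$ has a temporal cover of span at most $k$ if and only if
$\alpha(H)\ge m-k$. Such a cover can be computed in polynomial time from any
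independent set of size at least $m-k$.
\end{lemma}

\begin{proof}
For a timeline $X$, let $I(X)$ be the set of tails disjoint from $X$. For each
base vertex $v$, it contains the $l_v-1$ prefixes $P_{v,t}$ with $t<l_v$ and
the $T-r_v$ suffixes $S_{v,t}$ with $t\ge r_v$ (see Fig.~\ref{fig:tails}).
Hence
\begin{equation}\label{eq:count}
|I(X)|=\sum_{v\in V_B}\bigl(T-1-(r_v-l_v)\bigr)=m-\spn(X).
\end{equation}

($\Rightarrow$) Let $X$ be a temporal cover of span at most $k$. It meets
every $\tau(v)$ and every temporal edge, so it meets the union of any two
adjacent tails. Thus $I(X)$ is independent, and $|I(X)|\ge m-k$
by~\eqref{eq:count}.

($\Leftarrow$) Let $I$ be an independent set with $|I|\ge m-k$, and let $X$
consist of the elements of $V(G)$ that lie in no tail of $I$. Then
$X\cap\tau(v)$ is obtained from $\tau(v)$ by removing the longest prefix of
$v$ in $I$ and the longest suffix of $v$ in $I$, where these exist. What
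remains is an interval. It is non-empty, because one tail does not exhaust
$\tau(v)$, and by (a) neither do two tails of $I$. So $X$ is a timeline. If a
temporal edge $u_tv_t$ had no endpoint in $X$, then $I$ would contain a tail
of $u$ and a tail of $v$ that are adjacent by (b). So $X$ is a temporal cover.
Finally $I\subseteq I(X)$, and \eqref{eq:count} gives
$\spn(X)\le m-|I|\le k$.
\end{proof}

\subsection*{Branching}

In this subsection $H$ is an arbitrary static graph. The search is guided by
the following relaxation of an independent set.

\begin{definition}
A pair $(A,B)$ of subsets of $V(H)$, which may intersect, is \emph{free} if no
vertex of $A$ is adjacent to a vertex of $B$. Let $\beta(H)$ be the largest
value of $|A|+|B|$ over all free pairs. A free pair attaining it is
\emph{maximum}.
\end{definition}

\begin{lemma}\label{lem:beta}
The value $\beta(H)$ can be computed in polynomial time, and
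$\beta(H)\ge2\alpha(H)$. If $H$ has a perfect matching, then
$\beta(H)=|V(H)|$.
\end{lemma}

\begin{proof}
If $I$ is independent, then $(I,I)$ is free, which gives the inequality. Form
a bipartite graph with two copies $x',x''$ of each vertex $x$ of $H$, and with
edges $x'y''$ and $y'x''$ for each edge $xy$ of $H$. Its independent sets are
exactly the sets $\{a':a\in A\}\cup\{b'':b\in B\}$ with $(A,B)$ free. By
K\H{o}nig's theorem, $\beta(H)=2|V(H)|-\nu$, where $\nu$ is the size of a
maximum matching of this bipartite graph. A perfect matching of $H$ yields a
perfect matching of the bipartite graph, and then $\nu=|V(H)|$.
\end{proof}

The next lemma is the theorem of Nemhauser and Trotter~\cite{NT}, stated for
free pairs.

\begin{lemma}\label{lem:NT}
For every maximum free pair $(A,B)$, there is a maximum independent set $I$ of
$H$ with $A\cap B\subseteq I\subseteq A\cup B$.
\end{lemma}

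\begin{proof}
Take a maximum independent set $J$, and let $L_i$ be the set of vertices that
lie in at least $i$ of the three sets $A,B,J$. Then
\[
|L_1|+|L_2|+|L_3|=|A|+|B|+|J|.
\]
A vertex of $L_3$ has no neighbor in $A$, in $B$ or in $J$, so $(L_1,L_3)$ is
free. Hence $|L_1|+|L_3|\le|A|+|B|$, and therefore $|L_2|\ge|J|$. Clearly
$A\cap B\subseteq L_2\subseteq A\cup B$. Given two vertices of $L_2$, either
both lie in $J$, or one lies in $A\cap B$ and the other in $A\cup B$. In both
cases they are non-adjacent. So we can take $I=L_2$.
\end{proof}

For an integer $p$, the instance $(H,p)$ asks whether $\alpha(H)\ge p$. Its
\emph{slack} is the integer $\mu(H,p)=\beta(H)-2p$. For a vertex $x$, the
\emph{children} of $(H,p)$ are
\[
(H-x,\;p)\qquad\text{and}\qquad(H-N[x],\;p-1).
\]
They correspond to discarding $x$ and to selecting $x$, so $(H,p)$ is a
yes-instance if and only if one of its children is.

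\begin{lemma}\label{lem:child}
Each child has slack at most $\mu(H,p)$. A child whose slack equals
$\mu(H,p)$ has the same answer as $(H,p)$.
\end{lemma}

\begin{proof}
A maximum free pair $(A,B)$ of $H-x$ is free in $H$. Thus
$\beta(H-x)\le\beta(H)$, which is the bound for the first child. If equality
holds, then $(A,B)$ is maximum in $H$. By Lemma~\ref{lem:NT}, some maximum
independent set of $H$ avoids $x$, and so $\alpha(H-x)=\alpha(H)$.

If $(A,B)$ is a maximum free pair of $H-N[x]$, then
$(A\cup\{x\},B\cup\{x\})$ is free in $H$. Thus $\beta(H-N[x])+2\le\beta(H)$,
which is the bound for the second child. If equality holds, then the enlarged
pair is maximum in $H$. By Lemma~\ref{lem:NT}, some maximum independent set of
$H$ contains $x$, and so $\alpha(H-N[x])=\alpha(H)-1$.
\end{proof}

We solve $(H,p)$ by the following recursive procedure.
\begin{enumerate}
\item[(1)] If $\mu(H,p)<0$, answer no.
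\item[(2)] Otherwise, if $H$ has no vertices, answer yes.
\item[(3)] Otherwise, choose any vertex $x$. If some child has slack
$\mu(H,p)$, recurse on one such child and return its answer. If not,
\emph{branch}: recurse on both children, and answer yes if at least one of
them does.
\end{enumerate}

\subsection*{Wrapping up}

\begin{theorem}\label{thm:main}
\TC{} can be solved deterministically in time $O^*(4^k)$, and in particular in
time $O^*(2^{5k\log k})$. A temporal cover of span at most $k$, if one exists,
is found within the same time.
\end{theorem}

\begin{proof}
Build the graph $H$ of tails and run the procedure on $(H,m-k)$. By
Lemma~\ref{lem:reduction}, this instance has the same answer as $(G,k)$.

We first check correctness. Step~(1) is correct because $2\alpha\le\beta$. In
Step~(2) the slack equals $-2p$ and is non-negative, so $p\le0$ and the empty
set suffices. Step~(3) is correct by Lemma~\ref{lem:child}. The vertices
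selected on the way to a call that answers yes in Step~(2) form an independent
set of size at least $m-k$, and Lemma~\ref{lem:reduction} turns this set into
a cover.

We now bound the running time. Since $H$ has $2m$ vertices and a perfect
matching, Lemma~\ref{lem:beta} shows that the initial slack is
$2m-2(m-k)=2k$. By Lemma~\ref{lem:child}, the slack never increases, and it
drops by at least $1$ in both children of a call that branches. A call with
negative slack stops. Hence each root-to-leaf path of the recursion tree
contains at most $2k+1$ calls that branch, and the tree has at most $2^{2k+1}$
leaves. Its depth is at most $2m$, as each child has fewer vertices than its
parent. By Lemma~\ref{lem:beta}, the work in each call is polynomial. The
total time is therefore $O^*(4^k)$. This is polynomial for $k\le1$, and
$4^k\le2^{5k\log k}$ for $k\ge2$.
\end{proof}

Lemma~\ref{lem:reduction} also lets us import the stronger results known for
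\VCAM{}. The resulting corollary, proved in the Appendix, plays no role in
Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:more}
\TC{} can be solved in time $O^*(2.3146^k)$, and it admits a randomized
polynomial kernel for the parameter $k$.
\end{corollary}

\section{Conclusion}

Once intervals are described by the tails they avoid, \TC{} becomes a static
independent set problem with the same parameter, whatever the number of
timestamps. This gives a short proof that it is FPT, with a single-exponential
running time. Two questions remain:
(1) whether \TC{} has a deterministic polynomial kernel, which would follow
from one for \VCAM{}; and
(2) whether the special structure of the graph of tails allows a faster
algorithm than those known for general graphs with a perfect matching.

\section*{Appendix}

\subsection*{Proof of Corollary~\ref{cor:more}}

\begin{proof}
An instance of \VCAM{} consists of a graph, a maximum matching $M$ and an
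integer $k$, and asks for a vertex cover of size at most $|M|+k$. Lokshtanov
et al.~\cite{LNRRS} solve this problem in time $O^*(2.3146^k)$. Kratsch and
Wahlstr\"om~\cite{KW} give a randomized polynomial kernel for it, that is, a
randomized polynomial-time algorithm whose output is an instance of size
$k^{O(1)}$ that is equivalent to the input with high probability.

The graph $H$ of tails has $2m$ vertices and a perfect matching $M$ of size
$m$. Vertex covers are the complements of independent sets, so by
Lemma~\ref{lem:reduction} the instance $(H,M,k)$ of \VCAM{} is equivalent to
$(G,k)$. This gives the running time.

For the kernel, apply the algorithm of~\cite{KW} to $(H,M,k)$. Since \VCAM{}
is in NP and \TC{} is NP-hard~\cite{RTG,FKZ}, a polynomial-time reduction maps
the output to an equivalent instance of \TC{}, whose size is still $k^{O(1)}$.
\end{proof}

\end{document}
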